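\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{\bf Maxout Polytopes with Bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We decide, for every sequence of layer widths, whether generic maxout polytopes are always, sometimes or never cubical. This completes a theorem of Balakin, Cox, Loho and Sturmfels, who treated networks without bottlenecks. We also bound the number of vertices of zonoboxtopes by means of Krawtchouk polynomials. Their conjectured vertex count is proved when the dimension and the number of zones are both even. It fails infinitely often in every dimension $d\geq 3$.
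\end{abstract}

\section{Introduction}

A neural network with piecewise-linear activation cuts its input space into polyhedra. If the network has no biases and is input convex \cite{AXK}, then its linear regions form the normal fan of a polytope. The passage from networks to polytopes has been used to count linear regions \cite{MRZ,ZNL} and to study depth \cite{GH,Val}.

Balakin, Cox, Loho and Sturmfels \cite{BCLS} defined the \emph{maxout polytopes} of type $(d,m_1,\ldots,m_\ell)$. Here $d$ is the input dimension and the $m_i$ are the widths of the hidden layers. A layer $i<\ell$ is a \emph{bottleneck} if $m_i<d$. Their main result \cite[Theorem 7.1]{BCLS} says that generic maxout polytopes are cubical when there is no bottleneck. This links them to the cubical polytopes of Joswig and Ziegler \cite{JZ}. For ReLU networks with generic biases, the work of Grigsby--Lindsey \cite{GL} and Masden \cite{Mas} yields a cubical complex whatever the widths are. That theory does not apply here. Without biases, an input that one layer maps to zero creates a tie in every later neuron.

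In this article we settle the question of cubicality for all types. Call a hidden layer $i$ \emph{overloaded} if it has fewer neurons than all later layers together:
\[
m_i\;<\;m_{i+1}+\cdots+m_\ell .
\]
Whatever follows an overloaded layer of width one can be replaced by a single neuron. After this reduction, there are three cases for generic weights. If no bottleneck is overloaded, then the polytope is always cubical. If some overloaded layer satisfies $m_1+\cdots+m_{i-1}+2m_i\le d$, then it is never cubical. In all other cases, both outcomes occur on open sets of weights. The types $(5,7,4,2,2)$, $(4,2,3)$ and $(3,2,3)$ illustrate the three cases, in this order.

The sections proceed as follows. Section \ref{sec2} encodes faces by sign vectors and makes the word ``generic'' precise. In Section \ref{sec3} we show that every proper face is combinatorially the product of a cube and the polytope of a tail of the network. Corollary \ref{cor:criterion} identifies the faces that are cubes. Section \ref{sec4} contains our main result, Theorem \ref{thm:main}, which is the classification above.

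In Section \ref{sec5} we apply the cubical structure to \emph{zonoboxtopes}, the maxout polytopes of type $(d,n,1)$. A formula for their maximal number of vertices was proposed in \cite[Conjecture 6.6]{BCLS}. Theorem \ref{thm:bound} gives an upper bound in terms of a Krawtchouk polynomial, and this refutes the conjecture in every dimension $d\ge3$.

Section \ref{sec6} is devoted to constructions. Theorem \ref{thm:constr} shows that our bound is attained when $d$ and $n$ are both even, where it proves the conjectured formula, and when $n=d+1$. We do not determine the maximal number of vertices for all $(d,n)$.

\section{From Networks to Sign Vectors}\label{sec2}

Fix a type $T=(m_0,m_1,\ldots,m_\ell)$ with $d=m_0$ and $\ell\geq1$. A network of type $T$ computes
\[
h_0(x)=x,\qquad h_i(x)=\max\bigl(A_ih_{i-1}(x),\,B_ih_{i-1}(x)\bigr),\qquad f(x)=C\,h_\ell(x).
\]
Here $A_i,B_i$ are $m_i\times m_{i-1}$ matrices, $C$ is a row vector, and the maximum is coordinatewise. All weights other than those in $A_1,B_1$ are nonnegative. Unless stated otherwise, we take them to be positive. Note that $h_i(x)=0$ implies $h_j(x)=0$ for all $j\geq i$.

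The \emph{maxout polytope} $P$ is the polytope with support function $f$. Let $P_x$ be the face on which $x\in\RR^d$ is maximized, so $P_0=P$. For us, faces are nonempty, and a \emph{cube} is any polytope combinatorially equivalent to some $[0,1]^t$. A polytope is \emph{cubical} if all its proper faces are cubes. See \cite{Zie} for background.

There are $M=m_1+\cdots+m_\ell$ neurons $\nu=(i,j)$. Put $U_i=A_i-B_i$, and let $g_\nu(x)$ be the $j$th entry of $U_ih_{i-1}(x)$. The \emph{sign vector} $s(x)\in\{+,-,0\}^M$ has the entries $\sign g_\nu(x)$. The neuron $\nu$ is \emph{tied} at $x$ if $g_\nu(x)=0$. A sign vector \emph{refines} $s$ if it agrees with $s$ wherever $s$ is nonzero.

A \emph{word} is a sign vector $\sigma$ without zeros. Following \cite[Section 7]{BCLS}, let $C_i^\sigma$ be the matrix whose $j$th row is taken from $A_i$ if $\sigma_{(i,j)}=+$, and from $B_i$ otherwise. We set
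\[
W_i^\sigma=C_i^\sigma\cdots C_1^\sigma,\qquad v^\sigma=C\,W_\ell^\sigma,\qquad
u_{(i,j)}^\sigma=\text{the $j$th row of }U_iW_{i-1}^\sigma .
\]

\begin{lemma}\label{lem:signs}
Let $\sigma$ be a word that refines the sign vector $\tau$.
\begin{enumerate}
\item[(a)] We have $s(x)=\tau$ if and only if $\sign(u_\nu^\sigma x)=\tau_\nu$ for all $\nu$. In that case, $h_i(x)=W_i^\sigma x$ for all $i$.
\item[(b)] We have $P_y\subseteq P_x$ if and only if $s(y)$ refines $s(x)$.
\item[(c)] If $s(x)=\tau$, then $\dim P_x$ is the rank of the forms $u_\nu^\sigma$ with $\tau_\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_{i-1}(x)=W_{i-1}^\sigma x$, then $g_\nu(x)=u_\nu^\sigma x$ for all $\nu$ in layer $i$. If these numbers have the signs $\tau_\nu$, then $h_i(x)=W_i^\sigma x$. So (a) follows by induction on $i$.

For an arbitrary word $\omega$, induction gives $W_i^\omega x\le h_i(x)$ coordinatewise. If $\omega$ does not refine $s(x)$, then one of these inequalities is strict. Positive weights carry the strictness to the output. Hence $v^\omega x\le f(x)$, with equality exactly when $\omega$ refines $s(x)$. Thus $P$ is the convex hull of the points $v^\omega$, and $v^\omega\in P_x$ exactly when $\omega$ refines $s(x)$. This proves (b). It also shows that $\{y:s(y)=s(x)\}$ is the relatively open normal cone of $P_x$. Its codimension is read off from (a), which gives (c).
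\end{proof}

We shall often apply part (a) to the first few layers of a network.

We now define genericity. Choose a word $\sigma$, an index $q\le\ell$, and a set $S$ of neurons in the first $q$ layers. Let $U_p[S]$ consist of the rows of $U_p$ that belong to $S$, and let $n_p$ be their number. Let $L_q$ be either the $m_q\times m_q$ identity matrix or the empty $0\times m_q$ matrix. Define
\[
L_{p-1}=\begin{pmatrix}U_p[S]\\ L_pC_p^\sigma\end{pmatrix}\qquad\text{for }p=q,\ldots,1 .
\]
The rows of $L_0$ are the forms $u_\nu^\sigma$ for $\nu\in S$, followed in the first case by the rows of $W_q^\sigma$. The weights are \emph{generic} if, for all these choices, each $L_p$ has the largest rank that it attains for any real weights. This is a nonempty Zariski open condition. It is inherited by every block of consecutive layers. We abbreviate
\[
e_0=d\qquad\text{and}\qquad e_i=m_1+\cdots+m_{i-1}+2m_i\quad\text{for }i\geq1 .
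\]
Thus a hidden layer $i$ is overloaded if and only if $e_i<M$.

\begin{lemma}\label{lem:rank}
For generic weights, $\rank L_{p-1}=\min(m_{p-1},\,n_p+\rank L_p)$. In particular:
\begin{enumerate}
\item[(a)] The matrix $W_q^\sigma$ has rank $\min(m_0,\ldots,m_q)$.
\item[(b)] The rows of $W_q^\sigma$ and the forms $u^\sigma_\nu$ of the first $q$ layers together have rank $\min(e_0,\ldots,e_q)$.
\item[(c)] The dimension of $P$ is $\min(e_0,\ldots,e_{\ell-1},M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimum is clearly an upper bound. The matrix $L_p$ involves only layers after $p$, and $(A_p,B_p)\mapsto(U_p,C_p^\sigma)$ is a linear bijection. So $U_p$ and $C_p^\sigma$ can be chosen freely, and the bound is attained. Parts (a)--(c) follow by unwinding the recursion. For (c) we use Lemma \ref{lem:signs}(c) with $x=0$.
\end{proof}

\begin{lemma}\label{lem:dep}
Let the weights be generic and let $\sigma$ refine $s(x)$. Suppose that $L_0x=0$ and that the rows of $L_0$ are linearly dependent. Then there is an index $p<q$ such that $h_p(x)=0$ and $L_p$ has more than $m_p$ rows.
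\end{lemma}

\begin{proof}
Take the largest $p$ for which the rows of $L_p$ are dependent. Then $p<q$, and Lemma \ref{lem:rank} forces $\rank L_p=m_p$. The rows of $L_pW_p^\sigma$ are rows of $L_0$. Hence $L_ph_p(x)=0$, and so $h_p(x)=0$.
\end{proof}

\section{Faces and tails}\label{sec3}

In this section we describe all proper faces of a generic maxout polytope. For $1\le i\le\ell$, the layers after $i$ form a network of type $(m_i,\ldots,m_\ell)$, called a \emph{tail}. All of its weights are positive. Let $Q_i\subset\RR^{m_i}$ be its maxout polytope. In particular, $Q_\ell$ is a point.

From now on, $k$ denotes the last overloaded layer, with $k=0$ if there is none. We call $x$ \emph{regular} if every refinement of $s(x)$ is the sign vector of some input. By Lemma \ref{lem:signs}(b), the face $P_x$ is then a cube, and its dimension is the number of tied neurons.

\begin{theorem}\label{thm:faces}
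Let the weights be generic and $x\neq0$. Let $i$ be the smallest index with $h_i(x)=0$, or $i=\ell$ if there is none. Suppose that exactly $t$ neurons in the first $i$ layers are tied at $x$.
\begin{enumerate}
\item[(a)] The face $P_x$ is combinatorially equivalent to $[0,1]^t\times Q_i$. Moreover, some proper face of $P$ is combinatorially equivalent to $Q_i$.
\item[(b)] If $h_k(x)\neq0$, then $x$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $S$ be the set of these $t$ neurons. All neurons after layer $i$ are tied at $x$ as well. So any $s(y)$ that refines $s(x)$ is determined by a pair: its restriction $\tau\in\{+,-,0\}^S$, and the sign vector of the tail at some $z\in\RR^{m_i}$. We claim that all pairs occur.

Given $\tau$ and $z$, choose a word $\sigma$ that refines both $s(x)$ and $\tau$. Form $L_0$ with $q=i$, where $L_q$ is the identity if $i<\ell$ and empty if $i=\ell$. Then $L_0x=0$. Since $h_p(x)\ne0$ for $p<i$, Lemma \ref{lem:dep} shows that the rows of $L_0$ are independent. Hence there is a vector $w$ with $\sign(u_\nu^\sigma w)=\tau_\nu$ for $\nu\in S$, and with $W_i^\sigma w=z$ if $i<\ell$.

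Put $y=x+\epsilon w$ for small $\epsilon>0$. By Lemma \ref{lem:signs}(a), the signs at $y$ in the first $i$ layers are given by $\tau$ on $S$ and by $s(x)$ elsewhere. Moreover, $h_i(y)=\epsilon z$ if $i<\ell$. This proves the claim, and Lemma \ref{lem:signs}(b) yields the product structure. If $\tau$ has no zeros and $z=0$, then $P_y$ is equivalent to $Q_i$. This face is proper because $s(y)\neq0$.

(b) Now let $S$ be the set of all tied neurons, and take $q=\ell$ with $L_\ell$ empty. If $L_p$ has more than $m_p$ rows, then $p=0$ or layer $p$ is overloaded. In both cases $p\le k$, and hence $h_p(x)\ne0$. By Lemma \ref{lem:dep}, the forms $u_\nu^\sigma$ with $\nu\in S$ are independent for every $\sigma$ refining $s(x)$. The perturbation in (a) now realizes every refinement of $s(x)$.
\end{proof}

It remains to decide which tails are cubes. Counting neurons is not enough, since a neuron need not be tied at any nonzero input. We call the type $T$ \emph{reduced} if no overloaded layer has width one.

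\begin{proposition}\label{prop:tail}
Let $T$ be reduced and let the weights be generic. For $1\le i\le k$, the polytope $Q_i$ is not a cube.
\end{proposition}

\begin{proof}
We use descending induction on $i$, and we work entirely in the tail. Its input is $z\in\RR^n$ with $n=m_i$. We keep the numbering of the layers, so $h_i(z)=z$. The tail has $M'=m_{i+1}+\cdots+m_\ell$ neurons.

Suppose that $h_k(z)=0$ for some $z\ne0$. By Theorem \ref{thm:faces}(a), some face of $Q_i$ is equivalent to $Q_j$ with $i<j\le k$. By induction this face is not a cube, so neither is $Q_i$.

Otherwise, every $z\ne0$ is regular by Theorem \ref{thm:faces}(b). Since layer $k$ is overloaded, Lemma \ref{lem:rank}(c) gives $\dim Q_i<M'$. Hence no regular input has the zero sign vector. This means that $Q_i$ is full-dimensional, and so $n<M'$. Thus layer $i$ is overloaded, and $n\ge2$ because $T$ is reduced.

The vertices of $Q_i$ carry distinct words. The words at the two ends of an edge differ in exactly one neuron, which we call the \emph{label} of that edge. Opposite edges of a $4$-cycle therefore have the same label. If $Q_i$ were a cube, then at most $n$ labels would occur. By regularity, any neuron that is tied at some $z\neq0$ is a label. As $M'>n$, the following claim provides at least $n+1$ labels and finishes the proof.

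\smallskip
\emph{Claim. If the layers of the tail that precede the neuron $\nu$ contain at most $n$ neurons in total, then $\nu$ is tied at some $z\neq0$.}
\smallskip

Let $\nu$ lie in layer $q+1$, and write $g_\nu=\sum_j\lambda_jh_{q,j}$. If $q=i$, then $g_\nu$ is linear and the claim holds since $n\geq2$. Let $q>i$, and suppose that $g_\nu$ has no zero on the connected set $\RR^n\setminus\{0\}$. After swapping the two arguments of $\nu$, we may assume that $g_\nu$ is positive there. All weights are positive, so every entry of $h_q(-1,\ldots,-1)$ is negative. Hence $J=\{j:\lambda_j>0\}$ is a proper subset of layer $q$.

Fix a word $\sigma$. Consider the forms $u_\mu^\sigma$, where $\mu$ lies in $J$ or in a layer of the tail before $q$. There are fewer than $n$ of them, so they have a common zero $z\ne0$. By Lemma \ref{lem:signs}(a) we have $h_{q-1}(\pm z)=\pm W_{q-1}^\sigma z$, and the neurons in $J$ are tied at $\pm z$. Thus $h_{q,j}(z)+h_{q,j}(-z)=0$ for $j\in J$. For $j\notin J$ this sum is nonnegative, by convexity. It follows that $g_\nu(z)+g_\nu(-z)\le0$, a contradiction.
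\end{proof}

Theorem \ref{thm:faces} and Proposition \ref{prop:tail} combine to give an exact criterion.

\begin{corollary}\label{cor:criterion}
Let $T$ be reduced and let the weights be generic. For $x\ne0$, the face $P_x$ is a cube if and only if $h_k(x)\ne0$. The polytope $P$ is cubical if and only if $h_k$ vanishes only at the origin.
\end{corollary}

\section{Cubical structures in networks with bottlenecks}\label{sec4}

We now come to the main result of this article.

\begin{theorem}\label{thm:main}
Let $T=(d,m_1,\ldots,m_\ell)$ be a reduced type.
\begin{enumerate}
\item[(a)] If $m_i\ge\min(d,\,m_{i+1}+\cdots+m_\ell)$ for all $i=1,\ldots,\ell-1$, then $P$ is cubical for all generic weights.
\item[(b)] If some overloaded layer $i$ satisfies $m_1+\cdots+m_{i-1}+2m_i\le d$, then $P$ is not cubical for any generic weights.
\item[(c)] In all other cases there are two nonempty open sets of weights, such that $P$ is cubical for generic weights in the first, and not cubical for generic weights in the second.
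\end{enumerate}
If $T$ is not reduced, and $i$ is its first overloaded layer of width one, then $T$ behaves like the reduced type $T'=(d,m_1,\ldots,m_i,1)$.
\end{theorem}

The last sentence rests on the following lemma.

\begin{lemma}\label{lem:reduce}
The type $T'$ is reduced. Each generic network of type $T$ has the same polytope as a generic network of type $T'$ with the same first $i$ layers.
\end{lemma}

\begin{proof}
A hidden layer of width one before $i$ would be overloaded in $T$. So there is none, and $T'$ is reduced. By Lemma \ref{lem:rank}(c), the tail $Q_i\subset\RR$ is a segment $[\beta,\alpha]$ with $0<\beta<\alpha$. Hence $f=\max(\alpha h_i,\beta h_i)$, which is a network of type $T'$. For this network, each matrix $L_i$ is empty or a nonzero column. Its genericity therefore follows from that of its first $i$ layers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
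By Corollary \ref{cor:criterion}, we must decide whether $h_k$ has a nonzero root.

(a) The case $k=0$ is clear. Otherwise, let $p$ be a narrowest layer among $1,\ldots,k$. Then $m_p\le m_k<m_{k+1}+\cdots+m_\ell$, so $p$ is overloaded. The hypothesis gives $m_p\geq d$. By Lemma \ref{lem:rank}(a), every $W_k^\sigma$ is injective. Hence $h_k(x)\ne0$ for $x\neq0$.

(b) Choose an overloaded layer $i$ with $e_i$ minimal. Then $e_i\le d=e_0$. Hidden layers $p$ that are not overloaded satisfy $e_p\ge M>e_i$. Thus $e_i=\min(e_0,\ldots,e_i)$, and the $e_i$ forms in Lemma \ref{lem:rank}(b), for $q=i$, are independent. Let $\sigma$ be the word $(+,\ldots,+)$. We can solve $W_i^\sigma x=0$ together with $u_\nu^\sigma x=1$ for all $\nu$ in the first $i$ layers. Then $x\neq0$, and $h_i(x)=0$ by Lemma \ref{lem:signs}(a). Since $i\le k$, we have $h_k(x)=0$.

(c) We first construct non-cubical polytopes. Some bottleneck is overloaded, so the first bottleneck $i$ satisfies $i\le k$. Choose positive matrices $A_1,\ldots,A_i$ such that $A_p\cdots A_1$ is injective for $p<i$ and surjective for $p=i$. Let $x\ne0$ lie in the kernel of $A_i\cdots A_1$. The vectors $y_0=x$ and $y_p=A_p\cdots A_1x$ are nonzero for $p<i$. For small $\epsilon>0$, the matrices
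\[
B_p\,=\,A_p-\epsilon\,(1,\ldots,1)^\top y_{p-1}^\top\qquad(p=1,\ldots,i)
\]
are positive. For $\sigma=(+,\ldots,+)$ and $\nu$ in layer $p\le i$, we get $u_\nu^\sigma x=\epsilon\|y_{p-1}\|^2>0$. The kernel of a surjective matrix varies continuously. So, for all nearby weights, the kernel of $A_i\cdots A_1$ contains a nonzero vector with the same strict inequalities. This vector is a root of $h_i$, and hence of $h_k$.

We next construct cubical polytopes. As (b) does not apply, $e_p>d$ holds for all overloaded layers $p$. The other hidden layers satisfy $e_p\geq M>e_k>d$. Take a generic network of type $(d+1,m_1,\ldots,m_k)$, with one extra input, and consider the closed convex cone
\[
\Lambda=\{x\in\RR^{d+1}: h_k(x)\le0\}.
\]
We claim that $\Lambda$ is pointed. If $x$ and $-x$ lie in $\Lambda$, then $W_k^\sigma x=0$ for all words $\sigma$, because $W_k^\sigma(\pm x)\le h_k(\pm x)$. So $x$ is constant on the polytope of this network, and $s(x)=0$ by Lemma \ref{lem:signs}(b). Therefore $x$ is annihilated by all forms in Lemma \ref{lem:rank}(b). These have rank $\min(d+1,e_1,\ldots,e_k)=d+1$, so $x=0$.

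Since $\Lambda$ is pointed, some hyperplane meets it only in the origin. We restrict the network to this hyperplane. This gives the first $k$ layers of a network of type $T$ for which $h_k$ has no root on the unit sphere. By compactness, the same is true for all nearby weights.

Both open sets are defined by conditions on the first $k$ layers only. So Lemma \ref{lem:reduce} transfers all three statements from $T'$ to $T$ when $T$ is not reduced.
\end{proof}

For two hidden layers, the classification reads as follows.

\begin{corollary}
A generic maxout polytope of type $(d,n,m)$ has dimension $\min(d,2n,n+m)$. It is always cubical if $n=1$ or $n\ge\min(d,m)$. It is never cubical if $2\le n<m$ and $2n\le d$. Both outcomes occur if $n<m$ and $n<d<2n$.
\end{corollary}

The term $n+m$ is missing from the dimension formula in \cite[Corollary 7.4]{BCLS}.

\begin{example}
Consider the type $(3,2,3)$, where $k=1$. The rows of $A_1$ and $B_1$ are four vectors in $\RR^3$. Suppose that the origin lies in the interior of their convex hull. Then $h_1(x)$ has a positive entry for every $x\ne0$, so $P$ is cubical for generic weights. This corrects \cite[Proposition 7.5]{BCLS}, which asserts that this type is never cubical. The argument given there requires the four vectors to span a pointed cone. The hexagons found in that case are copies of the tail $Q_1$, a zonogon with three zones.
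\end{example}

\section{Bounding the number of vertices}\label{sec5}

We turn to the type $(d,n,1)$ with $2\le d\le n$. Let $V(d,n)$ be the maximal number of vertices, over all weights that are nonnegative after the first layer. Recall that $n$ generic linear hyperplanes in $\RR^d$ have
\[
Z(d,n)=2\sum_{j=0}^{d-1}\binom{n-1}{j}
\]
chambers \cite{Zas}. We study the \emph{deficiency} $\delta(d,n)=2Z(d,n)-V(d,n)$. Parts 1 and 2 of \cite[Conjecture 6.6]{BCLS} predict that $\delta(d,n)=0$ for $d\geq3$, except that $\delta(3,n)=n-2$ for even $n$.

For $1\le r\le n-1$, let $K(r)$ be the coefficient of $z^{d-1}$ in
\[
(1-z)^{r-1}(1+z)^{n-r-1}.
\]
This is the binary Krawtchouk polynomial of degree $d-1$ and length $n-2$, evaluated at $r-1$. Its integer roots are studied in coding theory; see \cite{HS}.

\begin{theorem}\label{thm:bound}
For all $2\le d\le n$, we have $\;\delta(d,n)\,\ge\,2\min_{1\le r\le n-1}|K(r)|$.
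\end{theorem}

We begin with some notation. The polytope $P=\conv\{v^\sigma\}$ depends continuously on the weights, so small perturbations do not decrease its number of vertices. We may thus assume that the weights are generic and that $U_2=(c_1,\ldots,c_n)$ has no zero entry. Then $\dim P=d$. Since $k=0$, every $x\ne0$ is regular.

The rows $y_1,\ldots,y_n$ of $U_1$ define a generic hyperplane arrangement. The last neuron is tied on the zero set of
\[
g\;=\;\tfrac12\sum_{i=1}^n c_i\,|y_i|\;+\;(\text{a linear form}).
\]
A chamber is \emph{cut} if $g$ takes both signs on it. Let $N_+$ and $N_-$ count the chambers on which $g>0$ and $g<0$ respectively. By regularity, all other chambers are cut. Hence $P$ has $2Z(d,n)-N_+-N_-$ vertices.

We color the $i$th hyperplane \emph{red} if $c_i>0$ and \emph{blue} if $c_i<0$. Let $\cR$ and $\cB$ be the two color classes, and put $r=|\cR|$. A \emph{cell} is a relatively open cone of the arrangement, other than $\{0\}$. Its \emph{weight} is $(-2)^j$, where $j$ is its codimension. A cell is red if it lies on no blue hyperplane, and blue if it lies on no red hyperplane. Chambers have both colors.

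Let $\Phi_\cR$ and $\Phi_\cB$ be the total weights of the red cells and of the blue cells. Let $\Phi_\cR^-$ be the total weight of the red cells that meet $\{g<0\}$. Let $\Phi_\cB^+$ be the total weight of the blue cells that meet $\{g>0\}$. The cubical structure yields a relation of Dehn--Sommerville type.

\begin{lemma}\label{lem:euler}
We have $\;\Phi_\cR^-=(-1)^{d-1}\,(\Phi_\cB-\Phi_\cB^+)$.
\end{lemma}

\begin{proof}
Fix a vertex of $P$ with word $\sigma$. Record each proper face containing it by its set of tied neurons. By regularity, these sets form a simplicial complex $\Delta_\sigma$, and the face recorded by $S$ has dimension $|S|$. For each $S_0\in\Delta_\sigma$, Euler's relation for the faces above $S_0$ states that
\[
\sum_{S\in\Delta_\sigma,\;S\supseteq S_0}(-1)^{|S|}=(-1)^{d-1}.
\]
We multiply by $(-1)^{|S_0|}$ and sum over all $S_0\in\Delta_\sigma$ with $S_0\subseteq\cR$. The result is
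\begin{equation}\label{eq:local}
\sum_{S\in\Delta_\sigma,\;S\cap\cR=\emptyset}(-1)^{|S|}\;=\;(-1)^{d-1}\sum_{S\in\Delta_\sigma,\;S\subseteq\cR}(-1)^{|S|}.
\end{equation}
Now sum \eqref{eq:local} over all vertices whose last letter is $-$. Consider a face with $j$ ties in the first layer and with last sign $-$ or $0$. It has exactly $2^j$ such vertices. So the right side becomes $(-1)^{d-1}\Phi_\cR^-$.

On the left side, a blue cell contributes its weight if it meets $\{g<0\}$, and it contributes the negative of its weight if it meets $\{g=0\}$. By regularity and connectedness, a cell meets $\{g=0\}$ if and only if $g$ takes both signs on it. What remains is the total weight of the blue cells on which $g<0$. This is $\Phi_\cB-\Phi_\cB^+$.
\end{proof}

The second ingredient is the count of regions in a convex domain, in the spirit of Zaslavsky \cite{Zas}. Let $\Omega$ be an open convex set that avoids the origin and all blue hyperplanes. Let $\cF(\Omega)$ be the family of sets $S\subseteq\cR$ whose hyperplanes have a common point in $\Omega$.

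\begin{lemma}\label{lem:convex}
Exactly $|\cF(\Omega)|$ chambers meet $\Omega$. The total weight of the cells that meet $\Omega$ is $\sum_{S\in\cF(\Omega)}(-1)^{|S|}$.
\end{lemma}

\begin{proof}
The hyperplanes through any point of $\Omega$ are independent. Adding one hyperplane raises the number of regions in $\Omega$ by the number of regions induced on that hyperplane. The first statement follows by induction. We apply it inside the intersection of the hyperplanes in $S_0$. This shows that the cells meeting $\Omega$ and lying on exactly these hyperplanes are as numerous as the sets $S\in\cF(\Omega)$ with $S\supseteq S_0$. Finally, $\sum_{S_0\subseteq S}(-2)^{|S_0|}=(-1)^{|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose first that both colors occur. Let $\Gamma$ run over the open chambers of the blue arrangement. The function $g$ is convex on $\Gamma$, so $\Gamma^-=\Gamma\cap\{g<0\}$ is convex. We apply Lemma \ref{lem:convex} to $\Gamma$ and to $\Gamma^-$. It shows that $N_+$ is the number of pairs $(\Gamma,S)$ with $S\in\cF(\Gamma)\setminus\cF(\Gamma^-)$. It also shows that $\Phi_\cR-\Phi_\cR^-$ counts the same pairs with signs $(-1)^{|S|}$. Using the same argument for $-g$, we obtain
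\[
|\Phi_\cR-\Phi_\cR^-|\le N_+\qquad\text{and}\qquad|\Phi_\cB-\Phi_\cB^+|\le N_- .
\]
Lemma \ref{lem:euler} now implies $|\Phi_\cR|\le N_++N_-$.

The intersection of $j<d$ red hyperplanes meets $Z(d-j,n-r)$ chambers $\Gamma$. This number is the coefficient of $z^{d-1-j}$ in $2(1+z)^{n-r-1}/(1-z)$. By Lemma \ref{lem:convex},
\[
\Phi_\cR=\sum_{j=0}^{d-1}(-1)^j\binom rj Z(d-j,n-r)=2K(r).
\]
Hence $N_++N_-\ge2|K(r)|$.

Suppose now that only one color occurs. After replacing $g$ by $-g$, we may assume that it is red. Then $\Omega=\{g<0\}$ is convex. Let $\mu$ be the number of subsets of $\cR$ of size less than $d$ that are not in $\cF(\Omega)$. Lemma \ref{lem:convex} gives
\[
N_+=Z(d,n)-\sum_{j<d}\binom nj+\mu=\binom{n-1}{d-1}+\mu .
\]
The blue cells are now the chambers. So Lemmas \ref{lem:euler} and \ref{lem:convex} give
\[
N_-=|\Phi_\cR^-|\;\ge\;\Bigl|\sum_{j<d}(-1)^j\binom nj\Bigr|-\mu=\binom{n-1}{d-1}-\mu .
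\]
Therefore $N_++N_-\ge2\binom{n-1}{d-1}\ge2\binom{n-2}{d-1}=2K(1)$.
\end{proof}

\begin{corollary}\label{cor:false}
If $\binom{n-2}{d-1}$ is odd, then $\delta(d,n)\ge2$. In dimension three,
\[
\delta(3,n)\;\ge\;\min_{1\le r\le n-1}\bigl|(n-2r)^2-(n-2)\bigr| .
\]
\end{corollary}

\begin{proof}
We have $K(r)\equiv\binom{n-2}{d-1}$ modulo $2$. For $d=3$, expanding the product gives $2K(r)=(n-2r)^2-(n-2)$.
\end{proof}

By Lucas' theorem, the first condition holds for infinitely many $n$ in each dimension. So part 2 of \cite[Conjecture 6.6]{BCLS} fails for every $d\ge4$. The same holds for part 3, whose case $m=1$ says that $\delta(d,n)=0$. Part 1 fails for every odd $n$ such that $n-2$ is not a square. For $d=2$ we have $K(r)=n-2r$, and we recover the sharp bound of \cite[Theorem 6.1]{BCLS}.

\section{Constructing extremal zonoboxtopes}\label{sec6}

We now complement Theorem \ref{thm:bound} with constructions. Every function $g=\sum_i c_i|y_i|$, with linear forms $y_i$, comes from a network of type $(d,n,1)$. Namely, let the first layer compute $\max(y_i,-y_i)$, and write $c$ as a difference of two positive vectors. By Lemma \ref{lem:signs}, each word attained by the signs of $(y_1,\ldots,y_n,g)$ gives its own vertex.

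\begin{theorem}\label{thm:constr}
Let $2\le d\le n$.
\begin{enumerate}
\item[(a)] If $d$ and $n$ are even, then $V(d,n)=4\sum_{j=0}^{d-1}\binom{n-1}{j}$.
\item[(b)] For fixed $d$, we have $\delta(d,n)=O(n^{\lfloor(d-1)/2\rfloor})$.
\item[(c)] We have $V(d,d+1)=2^{d+2}-6$.
\item[(d)] We have $\delta(3,n)\le n-3$ for odd $n$, and $\delta(3,n)\le n-6$ for even $n\ge6$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) use a variant of the classical cyclic arrangement. Part (d) is built from an example and a lemma, which we present first.

\begin{example}[$64$ vertices]\label{ex:64}
Let $D$ be the rhombic dodecahedron defined by $|u_i|+|u_j|\le8$ for $i\neq j$. Its support function is $f_D(x)=2\sum|x_1\pm x_2\pm x_3|$, summed over the four choices of signs. Put $p=(9,2,0)$ and $q=(-2,9,0)$, and consider
\[
g(x)=\max(|p\cdot x|,|q\cdot x|)-f_D(x)=\tfrac12|7x_1+11x_2|+\tfrac12|11x_1-7x_2|-f_D(x).
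\]
There are two red planes and four blue planes. A quarter turn about the third axis preserves $D$ and permutes $p,q,-p,-q$ cyclically. The segment from $p$ to $q$ contains the interior point $(0,85/11,0)$ of $D$. By symmetry, the segment between any two of the points $\pm p,\pm q$ meets the interior of $D$. Hence, at any $x\ne0$, at most one of the numbers $\pm p\cdot x$, $\pm q\cdot x$ is at least $f_D(x)$. In particular, $g<0$ on the red planes, away from the origin.

The point $p$ violates the three facet inequalities $u_1+u_2\le8$ and $u_1\pm u_3\le8$. It satisfies the other nine strictly. These three facets have eight vertices in total, namely
\[
(8,0,0),\quad(4,\pm4,\pm4),\quad(0,8,0),\quad(0,0,\pm8).
\]
Each of them also lies on one of the other nine facets. So $p\cdot x-f_D(x)$ changes sign inside each of their normal cones, and these are chambers of the blue arrangement. The sign change takes place in the region $p\cdot x>|q\cdot x|$, where this function equals $g$. Thus each of the four chambers of the red arrangement contains eight cut chambers. This gives $32=Z(3,6)$ cut chambers, and hence $64$ vertices.
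\end{example}

Call a function $g=\sum_{i=1}^n c_i|y_i|$ on $\RR^3$ \emph{admissible} if its planes are generic and $g<0$ on one of them, away from the origin.

\begin{lemma}\label{lem:triple}
Suppose that an admissible function with $n\geq3$ planes leaves $t$ chambers uncut. Then some admissible function with $n+2$ planes leaves at most $t+2$ chambers uncut.
\end{lemma}

\begin{proof}
We work on the unit sphere, and we assume that $g<0$ on the circle $y_1=0$. For a generic linear form $w$ and for $\alpha,\beta>0$, put
\[
g'=g+|\beta y_1+\alpha w|+|\beta y_1-\alpha w|-2\beta|y_1|=g+2\max(0,\,\alpha|w|-\beta|y_1|).
\]
The planes of $y_2,\ldots,y_n,w$ divide the circle $y_1=0$ into $2n$ arcs. Choose a point inside each arc, and take $\alpha$ so large that $g'>0$ at these points.

Now let $\beta$ be large. The two new circles are close to $y_1=0$, so $g'=g<0$ on them. Each of the $2n$ arcs bounds two thin chambers, which reach from $y_1=0$ to a new circle. These $4n$ chambers are cut. Each old cut chamber contains two points at which $g$ has opposite signs. For large $\beta$, both points lie outside the thin region, so they remain in one chamber, and $g'=g$ there.

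We have thus gained $4n$ cut chambers. They remain cut when the forms are perturbed into general position, and $g'$ remains negative on the new circles. The lemma follows because $Z(3,n+2)=Z(3,n)+4n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
(a) We identify $\RR^d$ with the space of univariate polynomials $\pi$ of degree less than $d$. Define
\[
y_1=\pi(1)-\pi(n),\qquad y_j=\pi(j-1)+\pi(j)\ \ \text{for }2\le j\le n,\qquad g=\sum_{j=1}^n(-1)^j|y_j| .
\]
There are $Z(d,n)$ sequences $\sigma\in\{\pm1\}^n$ with at most $d-1$ sign changes. Fix one of them, and fix $\varepsilon=\pm1$. It suffices to find $\pi$ such that $\sigma_jy_j>0$ for all $j$ and $\varepsilon\sum_j(-1)^j\sigma_jy_j>0$.

Suppose that there is none. By Gordan's theorem of the alternative, there are $\lambda_1,\ldots,\lambda_n,\mu\ge0$, not all zero, such that
\begin{equation}\label{eq:gordan}
\sum_{j=1}^n t_jy_j=0,\qquad\text{where}\quad t_j=\sigma_j\bigl(\lambda_j+\varepsilon\mu(-1)^j\bigr).
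\end{equation}
We note that $t\ne0$. Indeed, if $t=0$, then an index with $(-1)^j=\varepsilon$ gives $\mu=0$, and then all $\lambda_j$ vanish.

Put $\sigma_{n+1}=-\sigma_1$, $\lambda_{n+1}=\lambda_1$ and $t_{n+1}=-t_1$. The formula for $t_j$ remains valid for $j=n+1$, because $n$ is even. The identity \eqref{eq:gordan} becomes
\begin{equation}\label{eq:smooth}
\sum_{j=1}^n(t_j+t_{j+1})\,\pi(j)=0\qquad\text{for all }\pi .
\end{equation}
The set $J=\{j\le n:\sigma_j\ne\sigma_{j+1}\}$ has odd size at most $d$. As $d$ is even, we have $|J|\le d-1$. So we may substitute $\pi(u)=\sigma_1\prod_{i\in J}(i-u)$. For $j\notin J$, the number $\pi(j)$ has the sign $\sigma_j$, and $t_j+t_{j+1}=\sigma_j(\lambda_j+\lambda_{j+1})$. Thus all terms in \eqref{eq:smooth} are nonnegative, and so $t_j+t_{j+1}=0$ for $j\notin J$. By interpolation on $J$, the same then holds for $j\in J$. Since $n$ is even, we get $t_{n+1}=t_1$, and hence $t=0$. This is a contradiction.

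(b) For arbitrary $d$ and $n$, we use the same construction, but with $y_1=\pi(1)$ and $y_n=\pi(n-1)$. Now the sum in \eqref{eq:smooth} and the set $J$ range over $j\le n-1$, and again $|J|\le d-1$. The argument above shows that $t_j=\gamma(-1)^j$ for some $\gamma\ne0$. If $(-1)^j=\varepsilon$, then $\sigma_j$ is the sign of $t_j$. So $\sigma$ can fail to give two vertices only if it is constant on all even positions or on all odd positions. Such a sequence differs from a constant sequence in at most $\lfloor(d-1)/2\rfloor$ of the positions $2,\ldots,n-1$. There are $O(n^{\lfloor(d-1)/2\rfloor})$ such sequences.

(c) We identify $\RR^d$ with the hyperplane $y_1+\cdots+y_{d+1}=0$, and we take $g=|y_1|-2|y_2|$. There are $2^{d+1}-2$ chambers. In two of them, $y_2$ is the only coordinate of its sign, and $g<0$. In each of the others, $|y_1/y_2|$ takes all values greater than $1$, so that chamber is cut. Hence $\delta(d,d+1)\le2$. Equality holds by Corollary \ref{cor:false}.

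(d) The function $|x_1|-|x_2|-|x_3|$ is admissible and cuts all chambers. So does the function in Example \ref{ex:64}, whose planes are generic because they have $32$ chambers. Now apply Lemma \ref{lem:triple} repeatedly. Each uncut chamber still gives one vertex.
\end{proof}

Part (d) shows that the conjectured value $\delta(3,n)=n-2$ is wrong for every even $n\ge6$. Corollary \ref{cor:false} and Theorem \ref{thm:constr} together give the following vertex numbers in dimension three:
\[
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\\hline
V(3,n)&16&26&42&64&84&114&142\text{ to }146&180\\
\text{conjectured in \cite{BCLS}}&16&26&44&60&88&110&148&176
\end{array}
\]
The entries for $n=5$ and $n=6$ correct the computer-assisted values in \cite[Proposition 6.5]{BCLS}. We recall seeing an unrefereed computational report of the value $V(3,5)=42$. We cannot give a reference for it, and we claim no priority for that entry.

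We do not know whether the bound in Theorem \ref{thm:bound} is always attained. In dimension three, the first open case is $n=9$.

\end{document}
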